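\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newenvironment{pf}{\noindent Proof\\}{\hfill$\Box$\medskip}
\title{Focal Loci and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Catanese and Trifogli proved that, among the smooth projective varieties
which are transversal to the hyperplane at infinity and to the isotropic
quadric, only the linear spaces have a focal locus of codimension at least
two. We give a short proof, free of intersection theory, which consists of
two observations:

1) by transversality, the foot $x$ of any normal through a point $y$
satisfies $|x|\le C(1+|y|)$;

2) if the focal locus has codimension at least two, then $x$ is an entire
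function of $y$, and hence is affine linear by Liouville's theorem.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the
non degeneracy theorem for focal loci, Theorem 1 of [Catanese-Trifogli].

Focal loci generalize the evolutes of plane curves. Their algebraic theory in
arbitrary dimension and codimension was set up in [Catanese-Trifogli], after
the case of hypersurfaces had been treated in [Trifogli]. More recently they
have been studied under the name of Euclidean distance discriminants
(cf.\ [Draisma et al.], [Joi\c{t}a et al.]), and their enumerative geometry
has been developed in [Piene].

Let us recall the setting. In complex projective space $\PP^m$ one fixes a
hyperplane at infinity $\PP_\infty$ and a smooth quadric
$Q_\infty\subset\PP_\infty$. These define orthogonality in the affine space
$\PP^m-\PP_\infty$. The normal spaces of a variety $X$ at its smooth affine
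points form a family whose closure $N_X$ has dimension $m$ and carries an
endpoint map $\pi:N_X\to\PP^m$. The focal locus $\Sigma_X$ is the image of
the ramification locus of $\pi$, and one expects it to be a hypersurface.

The variety $X$ is called orthogonally general if it is smooth and transversal
to both $\PP_\infty$ and $Q_\infty$. For such varieties the result is the
following.

\medskip
\noindent{\bf Theorem \ref{main}} (Catanese--Trifogli)
{\it Let $X\subset\PP^m$ be an orthogonally general projective variety of
dimension $n\ge1$. If $X$ is a linear space, then $\Sigma_X$ is a linear space
of dimension $m-n-1$. Otherwise $\dim\Sigma_X\ge m-1$. In particular,
$\dim\Sigma_X<m-1$ if and only if $X$ is linear.}
\medskip

The original proof, which is the only one we know of, first computes the class
of the ramification divisor from the Chern classes of the normal bundle. It
then shows that, if $\dim\Sigma_X<m-1$, this divisor lies over $\PP_\infty$,
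and determines its support, separately for $n=1$ and for $n\ge2$. In the second
case the theorems of Bertini and Leray--Hirsch lead to the relation
$2(K_X+(n+1)H)=0$, and adjunction on a curve section gives $\deg X=1$.

The proof below replaces all of this by one inequality and Liouville's theorem.
It uses no divisor classes and is the same for every $n$. Its relation to
earlier work is as follows.

\begin{itemize}
\item
Catanese and Trifogli already observed that the fibres of $\pi$ over affine
points are finite, and that $\pi$ is an isomorphism over the affine space when
$\dim\Sigma_X<m-1$ (their Lemma 1 and Corollary 2(iii)). We prove these facts
again in a few lines. What we add is that the inverse of this isomorphism has
linear growth, which ends the proof at once.

\item
It is known that transversality keeps the critical points of the distance
function from escaping to infinity. For plane curves see [Joi\c{t}a et al.],
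Section 3. For cones, [Ottaviani-Sodomaco], Corollary 4.6, shows that the
critical values satisfy a monic equation with homogeneous coefficients. Our
Lemma \ref{growth} is a quantitative statement of this kind about the critical
points.

\item
Combining a growth condition for a projection with Liouville's theorem is a
classical device in the study of analytic sets (cf.\ [Rudin]).
\end{itemize}

None of these results is used in the proof. The degree formulae and the
classification theorems of [Catanese-Trifogli] are separate results, which we
neither use nor reprove.

Sections 2 and 3 contain notation and definitions, and the whole proof is in
Section 4. Section 5 illustrates the role of the inequality by two examples.

\section{Notation}

Varieties are complex and irreducible. The empty set has dimension $-1$.

\medskip
$V'$ := $\CC^m$, and $V$ := $V'\oplus\CC$

$\PP^m$ := $\PP(V)$, and $\PP_\infty$ := $\PP(V')$; we identify $V'$ with
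$\PP^m-\PP_\infty$ through $x\mapsto[x:1]$

$\langle\ ,\ \rangle$ := the non degenerate symmetric bilinear form on $V'$
defining $Q_\infty$

$W^\perp$ := the orthogonal of a subspace $W\subset V'$ for
$\langle\ ,\ \rangle$; it always has dimension $m-\dim W$

$|\ |$ := a fixed Hermitian norm on $V'$, used only to measure sizes

$X$ := a projective variety of dimension $n\ge1$ in $\PP^m$, not contained in
$\PP_\infty$

$X_a$ := $X\cap V'$, and $X_\infty$ := $X\cap\PP_\infty$

\section{The normal bundle and the endpoint map}

We use the same three assumptions as [Catanese-Trifogli], Section 3.

\medskip
\noindent\underline{Assumption 0}: $X$ is smooth.
\medskip

For $x\in X$, let $\widehat T_x\subset V$ be the $(n+1)$-dimensional subspace
corresponding to the projective tangent space of $X$ at $x$, and set
$T_x:=\widehat T_x\cap V'$.

\medskip
\noindent\underline{Assumption 1}: $X$ is transversal to $\PP_\infty$, that is,
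$\widehat T_x\not\subset V'$ for all $x\in X$.
\medskip

The spaces $T_x$ are then the kernels of the surjections
$\widehat T_x\to V/V'$. Hence they form a rank $n$ subbundle of $X\times V'$
over the whole of $X$, including the points at infinity. For $x\in X_a$, $T_x$
is the usual tangent space of $X_a$. For $p\in X_\infty$, $\PP(T_p)$ is the
projective tangent space of $X_\infty$.

\medskip
\noindent\underline{Assumption 2}: $X_\infty$ is transversal to $Q_\infty$
inside $\PP_\infty$.
\medskip

This is equivalent to
\begin{equation}\label{trans}
u\notin T_p^{\perp}\qquad\mbox{for every }p=[u:0]\in X_\infty .
\end{equation}
Indeed, $u$ belongs to $T_p$. So $u\in T_p^\perp$ says precisely that
$p\in Q_\infty$ and that $\PP(T_p)$ lies in $\PP(u^\perp)$, the tangent
hyperplane of $Q_\infty$ at $p$.

\begin{df}
$X$ is orthogonally general when Assumptions 0, 1 and 2 hold.
\end{df}

\begin{df}
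For $x\in X_a$, let $N_x\subset\PP^m$ be the closure of $x+T_x^\perp$. Let
$N_X\subset\PP^m\times\PP^m$ be the closure of the projective bundle
$$N_X^{good}:=\{(x,y)\ |\ x\in X_a,\ y\in N_x\},$$
and let $\pi:N_X\to\PP^m$ be the second projection. The ramification locus
$Y_X$ is the set of points of $N_X$ at which $\pi$ is not a local
biholomorphism, and the focal locus is $\Sigma_X:=\pi(Y_X)$.
\end{df}

The main argument only involves the affine part of this construction, which
makes sense for any smooth closed subvariety $M\subset V'$. Set
$$E_M:=\{(x,y)\in M\times V'\ |\ y-x\in (T_xM)^\perp\},\qquad
\epsilon:E_M\to V',\quad \epsilon(x,y):=y .$$
The set $E_M$ is Zariski closed in $V'\times V'$ and is a vector bundle of rank
$m-\dim M$ over $M$. It is therefore smooth, connected and of dimension $m$.

For $M=X_a$, the set $E_M$ is open in $N_X^{good}$, which is open in $N_X$, and
$\epsilon$ is the restriction of $\pi$. Thus every critical value of $\epsilon$
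belongs to $\Sigma_X$.

\begin{rem}
{\rm We have followed Definition 3 of [Catanese-Trifogli]. The introduction of
that paper takes instead the closure of $\pi(Y_X\cap N_X^{good})$. This set also
contains the critical values of $\epsilon$, and the proof below applies to both
definitions.}
\end{rem}

\section{Non degeneracy of the focal locus}

Besides elementary dimension theory, we need three textbook facts.

\begin{itemize}
\item[(a)] A compact algebraic subset of a complex affine space is finite.
\item[(b)] A proper local homeomorphism between connected manifolds is a
covering. Hence it is a homeomorphism if the target is simply connected.
\item[(c)] (Liouville) A holomorphic map $f:\CC^m\to\CC^m$ such that
$|f(y)|\le C(1+|y|)$ for all $y$ is affine linear.
\end{itemize}

We begin with the inequality.

\begin{lem}\label{growth}
Let $X$ be orthogonally general and let $M=X_a$. Then there is a constant $C$
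such that
\begin{equation}\label{est}
|x|\le C\,(1+|y|)\qquad\mbox{for all }(x,y)\in E_M .
\end{equation}
\end{lem}

\begin{pf}
Otherwise there are points $(x_k,y_k)\in E_M$ with $|x_k|>k(1+|y_k|)$. Then
$|x_k|\to\infty$ and $y_k/|x_k|\to0$. Passing to a subsequence, we may assume
that $x_k/|x_k|$ tends to a vector $u\ne0$. Then $x_k$ tends in $X$ to the point
$p=[u:0]\in X_\infty$.

Since the spaces $T_x$ form a vector bundle on $X$, each $v\in T_p$ is a limit
of vectors $v_k\in T_{x_k}$. As $x_k-y_k$ is orthogonal to $v_k$, we get
$$\langle u,v\rangle=\lim_{k\to\infty}
\Big\langle \frac{x_k-y_k}{|x_k|},\,v_k\Big\rangle=0 .$$
So $u\in T_p^\perp$, contradicting (\ref{trans}).
\end{pf}

\begin{prop}\label{liouville}
Let $M\subset V'$ be a smooth closed subvariety satisfying {\rm(\ref{est})}. If
the set of critical values of $\epsilon$ has dimension less than $m-1$, then $M$
is an affine subspace.
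\end{prop}

\begin{pf}
By (\ref{est}), the inverse image under $\epsilon$ of a compact set is closed
and bounded in $V'\times V'$. So $\epsilon$ is proper, and its fibres are finite
by (a).

The critical set of $\epsilon$ is locally the zero set of one function, the
Jacobian determinant. If it were non empty, it would have dimension at least
$m-1$. So would its image, because the fibres are finite. Hence $\epsilon$ has
no critical point, and by (b) it is a biholomorphism of $E_M$ onto $V'$.

Write $\epsilon^{-1}(y)=(f(y),y)$. The map $f$ is holomorphic on $V'$, and
(\ref{est}) reads $|f(y)|\le C(1+|y|)$. By (c), $f$ is affine linear. Its image
is $M$, since $(x,x)\in E_M$ for every $x\in M$. Thus $M$ is an affine subspace.
\end{pf}

It remains to compute the focal locus of a linear space.

\begin{lem}\label{linear}
If $X$ is an orthogonally general linear space, then $\Sigma_X$ is a linear
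space of dimension $m-n-1$.
\end{lem}

\begin{pf}
Write $X=\PP(A)$, $W=A\cap V'$ and $B=W^\perp$. Then $T_x=W$ for all $x\in X$,
and (\ref{trans}) gives $A\cap B=W\cap W^\perp=0$. Since $\dim A=n+1$ and
$\dim B=m-n$, we have $V=A\oplus B$. For $x=[a]\in X_a$ the normal space is
$N_x=\PP(\CC a\oplus B)$, so that
$$N_X=\{([a],y)\ |\ [a]\in X,\ y\in\PP(\CC a\oplus B)\}.$$
Over $\PP^m-\PP(B)$ the map $\pi$ has the inverse $[a+b]\mapsto([a],[a+b])$, and
is therefore unramified. The fibre over a point $y\in\PP(B)$ is $X\times\{y\}$.
It has no isolated point, as $n\ge1$, so it is contained in $Y_X$. Hence
$Y_X=X\times\PP(B)$, and both $Y_X$ and $Y_X\cap N_X^{good}$ have image $\PP(B)$.
\end{pf}

The theorem now follows.

\begin{teo}\label{main}
Let $X\subset\PP^m$ be an orthogonally general projective variety of dimension
$n\ge1$. If $X$ is a linear space, then $\Sigma_X$ is a linear space of
dimension $m-n-1$. Otherwise $\dim\Sigma_X\ge m-1$. In particular,
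$\dim\Sigma_X<m-1$ if and only if $X$ is linear.
\end{teo}

\begin{pf}
If $X$ is linear, apply Lemma \ref{linear} and note that $m-n-1<m-1$.
Conversely, assume $\dim\Sigma_X<m-1$. The variety $M=X_a$ satisfies (\ref{est})
by Lemma \ref{growth}, and the critical values of $\epsilon$ lie in $\Sigma_X$.
By Proposition \ref{liouville}, $X_a$ is an affine subspace. So its closure $X$
is linear.
\end{pf}

\section{Two examples}

Here $\langle\ ,\ \rangle$ is the standard form. The first example is classical,
and shows that Assumption 2 cannot be omitted.

\begin{ex}
{\rm The closure of the circle $M=\{x\in\CC^2\ |\ \langle x,x\rangle=1\}$
satisfies Assumptions 0 and 1, but contains $Q_\infty$. We have
$E_M=\{(x,\lambda x)\ |\ x\in M,\ \lambda\in\CC\}$, and the focal locus is
reduced to the centre. The inequality (\ref{est}) fails because the fibre over
the centre is the whole complex circle, which is unbounded.}
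\end{ex}

The second example shows that in Proposition \ref{liouville} the properness of
$\epsilon$ would not suffice: the rate of growth is essential.

\begin{ex}
{\rm Let $M\subset\CC^3$ be the surface $x_3=w^2$, where $w=x_1+ix_2$. The
points of the normal line at $x$ are
$$y=x+\lambda\,(2w,\,2iw,\,-1),\qquad\lambda\in\CC .$$
Hence $w=y_1+iy_2$ and $\lambda=w^2-y_3$, and these formulae give a polynomial
inverse of $\epsilon$. So $\epsilon$ is an isomorphism, although $M$ is not a
plane. The foot of the normal, $f(y)=y-(w^2-y_3)(2w,2iw,-1)$, has degree three
in $y$.}
\end{ex}

\bigskip
\noindent{\bf References}

\medskip
\noindent [Catanese-Trifogli] F. Catanese, C. Trifogli, {\em Focal loci of
algebraic varieties I}, Comm. Algebra 28 (2000), 6017--6057. Statements are
numbered as in arXiv:math/0005096.

\noindent [Draisma et al.] J. Draisma, E. Horobe\c{t}, G. Ottaviani,
B. Sturmfels, R. R. Thomas, {\em The Euclidean distance degree of an algebraic
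variety}, Found. Comput. Math. 16 (2016), 99--149.

\noindent [Joi\c{t}a et al.] C. Joi\c{t}a, D. Siersma, M. Tib\u{a}r,
{\em Euclidean distance discriminants and Morse attractors}, arXiv:2412.16957.

\noindent [Ottaviani-Sodomaco] G. Ottaviani, L. Sodomaco, {\em The distance
function from a real algebraic variety}, arXiv:1807.10390.

\noindent [Piene] R. Piene, {\em Envelopes and evolutes}, arXiv:2508.08145.

\noindent [Rudin] W. Rudin, {\em A geometric criterion for algebraic varieties},
J. Math. Mech. 17 (1968), 671--683.

\noindent [Trifogli] C. Trifogli, {\em Focal loci of algebraic hypersurfaces: a
general theory}, Geom. Dedicata 70 (1998), 1--26.

\end{document}
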